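\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}

\newcommand{\ind}{\operatorname{index}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\Mld}{\operatorname{Mld}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\relint}{\operatorname{relint}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theom}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Limits of toric minimal log discrepancies]
{Limits of toric minimal log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Ambro's theorem on toric minimal
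log discrepancies and their accumulation points, and correct its
two-dimensional case at one point.
\end{abstract}

\subjclass[2020]{Primary 14B05; Secondary 14M25}

\maketitle

\section*{Introduction}

The singularity of a log variety $(X,B)$ at a point $\eta\in X$, not
necessarily closed, is measured by its minimal log discrepancy
$a(\eta;X,B)$. Fix a set $A$ with $1\in A\subseteq[0,1]$, and suppose
that every coefficient of $B$ has the form $1-a$ with $a\in A$. A
conjecture of Shokurov, motivated by termination of
flips~\cite{Shokurov04}, says that the ascending chain condition passes
from $A$ to the set of minimal log discrepancies at points of a given
codimension. For toric varieties with $B=0$, Borisov~\cite{Borisov97}
proved this, and showed that the accumulation points come from lower
dimensions. Ambro~\cite{Ambro06} did the same for invariant boundaries
with arbitrary coefficients. In this note we deduce Ambro's theorem from
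one rational approximation.

Write $\Mld^{tor}_d(A)$ for the set of all $a(\eta;X,B)$ with $X$ toric,
$B$ invariant with coefficients as above, and $\eta$ of codimension $d$.
Let $\ind(x)$ be the least common denominator of the coordinates of a
rational vector $x$, and put
$$
A'=\{a/n;\ a\in A,\ n\in\Z_{\ge 1}\}.
$$
By an accumulation point of $S\subseteq\R$ we mean a real number $r$ in
the closure of $S\setminus\{r\}$.

\begin{theom}[cf.~{\cite[Theorem 1]{Ambro06}}]\label{main}
Let $d\ge 2$.
\begin{itemize}
\item[(1)] The set $\Mld^{tor}_d(A)$ consists of the sums
$\sum_{i=1}^s x_ia_i$, where $2\le s\le d$, $x\in\Q^s\cap(0,1]^s$,
$a\in A^s$, and
\begin{itemize}
\item[(i)] $\ind(x_i)$ divides $\ind(x_1,\ldots,\widehat{x_i},\ldots,x_s)$
for $1\le i\le s$;
\item[(ii)] $\sum_{i=1}^s(1+(m-1)x_i-\lceil mx_i\rceil)a_i\ge 0$ for
every $m\in\Z$.
\end{itemize}
\item[(2)] The ascending chain condition for $A$ implies the ascending
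chain condition for $\Mld^{tor}_d(A)$.
\item[(3)] Suppose that $A$ accumulates at most at $0$. Then every
accumulation point of $\Mld^{tor}_d(A)$ lies in
$$
L_d=\{0\}\cup\bigcup_{1\le d'\le d-1}\Mld^{tor}_{d'}(A').
$$
If $A'\subseteq A$, the set of accumulation points is $L_d$. If $d=2$, it
is $L_2$ for infinite $A$, and $L_2\setminus\{1\}$ for finite $A$.
\end{itemize}
\end{theom}

The proof of (2) and (3) in~\cite{Ambro06}, following~\cite{Borisov99},
rests on Lawrence's finiteness theorems for closed subgroups of a real
torus~\cite{Lawrence91}. A later proof of
(2)~\cite[Corollary 5.3]{Ambro22} goes through extensions of theorems of
Pikhurko and Nill--Ziegler on lattice polytopes. We need none of these
results. Apart from the usual formula for toric minimal log
discrepancies and basic convexity, we use only compactness and the
pigeonhole principle.

Our starting point is Borisov's original argument for
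$B=0$~\cite[Theorem 2.1]{Borisov97}: take a limit $x$ of minimizing
points, choose $q$ so that $qx$ is close to an integer vector $p$, and
test minimality on the $(1\pm q)$-th multiples. What we add is
Proposition~\ref{key}, which shows that the single point $p/q$ settles
both (2) and (3). As a lattice point, it defines a toric germ which
realizes the limit. As a linear form in the coefficients, it bounds from
below almost all terms of the sequence, even when the coefficients vary.
No induction on the dimension is needed, and no descent through the faces
of a cube. The proof of (1) is that of \cite[Lemma 2.1]{Borisov97} and
\cite[Proposition 2.3]{Ambro06}, with a simpler way of raising the
dimension.

The last sentence of Theorem~\ref{main} differs from~\cite{Ambro06},
where equality with $L_2$ is asserted for finite $A$ too. That assertion
fails at the point $1$, and only there. For instance, $1$ is an isolated
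point of $\Mld^{tor}_2(\{1\})$; see Lemma~\ref{surface} and
Remark~\ref{correction}. The rest of the statement is unchanged.

\section{Toric germs}

We work over an algebraically closed field of characteristic zero. A log
variety $(X,B)$ is a normal variety with an effective $\R$-divisor such
that $K_X+B$ is $\R$-Cartier. The number $a(\eta;X,B)$ is the infimum of
$1+\mult_E(K_Y-\mu^*(K_X+B))$ over the prime divisors $E$ with center
$\bar\eta$ on normal proper birational models $\mu\colon Y\to X$.

Let $X$ be toric with lattice $N$, and let $B=\sum_i(1-a_i)V(e_i)$, where
the $e_i$ are the primitive generators of the rays of the fan and
$a_i\in[0,1]$. The $\R$-Cartier condition says that each cone $\sigma$ of
the fan carries a linear form $\psi$ with $\psi(e_i)=a_i$ for
$e_i\in\sigma$. If $\eta$ has codimension $d$ and lies in the orbit of
$\sigma$, a toric resolution gives the standard formula
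\begin{equation}\label{formula}
a(\eta;X,B)=\min\{\psi(v);\ v\in N\cap\relint\sigma\}+d-\dim\sigma
\end{equation}
(see \cite[Sections 2 and 4]{Ambro99}). This is all the algebraic
geometry we use.

\begin{defn}
An {\em $A$-germ} of dimension $d\ge 1$ is a triple $(N,\sigma,\psi)$.
Here $N$ is a lattice of rank $d$, $\sigma\subset N_\R$ is a strongly
convex rational polyhedral cone of dimension $d$, and $\psi$ is a linear
form which takes values in $A$ on the primitive generators of the
extremal rays of $\sigma$. We set
$$
\mld(N,\sigma,\psi)=\min\{\psi(v);\ v\in N\cap\Int\sigma\}.
$$
\end{defn}

This number is additive under products of germs, and the term
$d-\dim\sigma$ in \eqref{formula} is accounted for by that many factors
$(\Z,\R_{\ge 0},\mathrm{id})$. Conversely, every germ arises at the fixed
point of an affine toric log variety. So $\Mld^{tor}_d(A)$ is the set of
values of $\mld$ on $d$-dimensional $A$-germs. In particular,
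\begin{equation}\label{product}
\Mld^{tor}_1(A)=A,\qquad \Mld^{tor}_d(A)+A\subseteq\Mld^{tor}_{d+1}(A).
\end{equation}

\begin{lem}\label{raise}
We have $\Mld^{tor}_d(A)\subseteq\Mld^{tor}_{d+1}(A)$ for $d\ge 1$.
\end{lem}

\begin{proof}
Let $(N,\sigma,\psi)$ be an $A$-germ with primitive generators
$e_1,e_2,\ldots$. Put
$$
N'=N\oplus\Z,\qquad \sigma'=\{(v+|h|e_1,h);\ v\in\sigma,\ h\in\R\},
$$
and let $\psi'$ be the pullback of $\psi$ by the first projection. The
cone $\sigma'$ is strongly convex. It is generated by the primitive
vectors $(e_i,0)$ and $(e_1,\pm 1)$, on which $\psi'$ takes values in
$A$. Each extremal ray contains one of these vectors, so
$(N',\sigma',\psi')$ is an $A$-germ. The interior lattice points of
$\sigma'$ are those with $v\in N\cap\Int\sigma$ and $h\in\Z$, and there
$\psi'=\psi(v)+|h|\psi(e_1)$. Hence the two germs have the same $\mld$.
\end{proof}

\section{The set $\Mld^{tor}_d(A)$}

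For $x,a\in\R^s$ let $\langle x,a\rangle=\sum_i x_ia_i$. We write $x>0$
if all coordinates of $x$ are positive.

\begin{defn}
A pair $(x,a)\in\R_{>0}^s\times\R_{\ge 0}^s$ is {\em minimal}, of length
$s$, if
$$
\langle y,a\rangle\ge\langle x,a\rangle\quad
\text{for all } y\in\Z^s+\Z x \text{ with } y>0.
$$
\end{defn}

This is the condition which defines the sets $\tilde V_s(A)$
in~\cite{Ambro06}. It is equivalent to (ii) of Theorem~\ref{main},
because $(1+mx_i-\lceil mx_i\rceil)_i$ is, coordinate by coordinate, the
smallest positive vector in $mx+\Z^s$.

For rational $x$, condition (i) holds if and only if the standard basis
vectors are primitive in $\Z^s+\Z x$. Indeed, the coset $mx+\Z^s$ meets
the $i$-th axis exactly when $\ind(x_1,\ldots,\widehat{x_i},\ldots,x_s)$
divides $m$, and it then does so in integer points exactly when
$\ind(x_i)$ divides $m$.

\begin{lem}\label{realize}
Let $(x,a)\in\Q^s\times A^s$ be minimal. Then
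$\langle x,a\rangle\in\Mld^{tor}_s(A')$. If moreover $s\ge 2$ and
{\rm(i)} holds, then $\langle x,a\rangle\in\Mld^{tor}_s(A)$.
\end{lem}

\begin{proof}
Take $N=\Z^s+\Z x$, $\sigma=\R_{\ge 0}^s$ and $\psi=\langle\cdot,a\rangle$.
Minimality says that $\mld(N,\sigma,\psi)=\langle x,a\rangle$. The
primitive generator of the $i$-th ray is the $i$-th basis vector divided
by a positive integer $n_i$, and $\psi$ takes the value $a_i/n_i$ on it.
Under (i), all $n_i$ equal $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.(1)]
The sums in question belong to $\Mld^{tor}_d(A)$ by Lemmas~\ref{realize}
and~\ref{raise}.

Conversely, let $(N,\sigma,\psi)$ be an $A$-germ of dimension $d$, with
$\mld$ attained at $v\in N\cap\Int\sigma$. By Carath\'eodory's theorem,
$v=\sum_{i=1}^s x_ie_i$, where $e_1,\ldots,e_s$ are linearly independent
primitive generators of extremal rays and $x>0$. The vector $x$ is
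rational and $s\le d$. Also $s\ge 2$, since for $d\ge 2$ the extremal
rays lie in the boundary of $\sigma$.

The injective linear map $f(y)=\sum_{i=1}^s y_ie_i$ sends every $y>0$
into $\Int\sigma$, since $f(y)\in\epsilon v+\sigma$ for small
$\epsilon>0$. If $x_i>1$, then $v-e_i$ is therefore another interior
lattice point, and $\psi(v-e_i)\le\psi(v)$. So we may take $x\in(0,1]^s$.
Put $a_i=\psi(e_i)\in A$. Since $f$ maps $\Z^s+\Z x$ into $N$, the
primitivity of the $e_i$ gives (i), and the choice of $v$ shows that
$(x,a)$ is minimal, which is (ii). Finally,
$\psi(v)=\langle x,a\rangle$.
\end{proof}

\section{Limits of minimal pairs}

The following lemma is classical, being a weak form of Kronecker's
approximation theorem. We include the usual proof.

\begin{lem}\label{dirichlet}
Let $x\in\R^t$, and let $G$ be the closure of
$$
S=\{mx-p;\ m\in\Z_{\ge 1},\ p\in\Z^t\}.
$$
Then $G$ is a group containing $\Z^t$, and there are $w\in S$ of
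arbitrarily small norm, possibly zero, such that $\R w\subseteq G$.
\end{lem}

\begin{proof}
By the pigeonhole principle, $S$ contains a sequence $w_k=q_kx-p_k$
tending to $0$. Doubling it, we may suppose that $q_k\ge 2$. Then $G$
contains $0$ and $-x=\lim(w_k-x)$. As $G$ is stable under addition and
under translation by $\Z^t$, it is the closure of the group $\Z^t+\Z x$.

Let $V$ be the sum of all linear subspaces contained in $G$, and let
$u_k\in G$ be the component of $w_k$ orthogonal to $V$. If $u_k\ne 0$
infinitely often, then along a subsequence $u_k/|u_k|$ tends to a unit
vector $u\perp V$. As $u_k\to 0$, we get
$\lambda u=\lim\lfloor\lambda/|u_k|\rfloor u_k\in G$ for all
$\lambda\in\R$. Thus $u\in V$, which is absurd. So $w_k\in V$ for
$k\gg 0$.
\end{proof}

\begin{prop}\label{key}
Let $(x^n,a^n)$ be minimal pairs of length $s$ which converge to
$(x,a)\in\R^s\times\R^s$. Put $r_n=\langle x^n,a^n\rangle$ and
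$r=\langle x,a\rangle$, and suppose that $r>0$. Order the coordinates so
that $x_ia_i>0$ exactly for $i\le t$, and denote by a bar the projection
to the first $t$ coordinates. Then there is $z\in\Q_{>0}^t$ such that
\begin{itemize}
\item[(1)] $(z,\bar a)$ is minimal and $\langle z,\bar a\rangle=r$;
\item[(2)] for $n\gg 0$ we have $r_n\ge\langle z,\bar a^n\rangle$, with
equality if $t=s$.
\end{itemize}
\end{prop}

\begin{proof}
Note that $\bar x>0$ and $\langle\bar x,\bar a\rangle=r$. Let $m\in\Z$ and
$k\in\Z^t$ satisfy $m\bar x-k>0$, and suppose that $m\ge 1$ or $t=s$. Then
$mx^n-(k,0)>0$ for $n\gg 0$: the first $t$ coordinates have positive
limits, and the others, if any, equal $mx^n_i>0$. Since $(x^n,a^n)$ is
minimal,
\begin{equation}\label{test}
mr_n-\langle k,\bar a^n\rangle\ge r_n\quad\text{for } n\gg 0.
\end{equation}

(1) Let $S$ and $G$ be attached to $\bar x$ as in Lemma~\ref{dirichlet}.
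Letting $n\to\infty$ in \eqref{test}, we find
$\langle y,\bar a\rangle\ge r$ for all positive $y\in S$. Positivity is an
open condition, so
\begin{equation}\label{group}
\langle y,\bar a\rangle\ge r\quad\text{for all } y\in G
\text{ with } y>0.
\end{equation}
Choose $w=q\bar x-p\in S$, with $q\ge 1$ and $p\in\Z^t$, such that
$\R w\subseteq G$ and $\bar x\pm w>0$. Applying \eqref{group} to
$\bar x\pm w$ gives $\langle w,\bar a\rangle=0$. Set
$$
z=\frac{p}{q}=\bar x-\frac{w}{q}.
$$
Then $z>0$, $\langle z,\bar a\rangle=r$ and $z\in G$. Hence
$\Z^t+\Z z\subseteq G$, and $(z,\bar a)$ is minimal by \eqref{group}.

(2) For the positive vector $\bar x+w=(1+q)\bar x-p$, inequality
\eqref{test} reads $qr_n\ge\langle p,\bar a^n\rangle$. If $t=s$, it also
applies to $\bar x-w=(1-q)\bar x+p$, and gives the opposite inequality.
\end{proof}

\section{Accumulation points}

By Theorem~\ref{main}.(1) and compactness, every sequence in
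$\Mld^{tor}_d(A)$ has a subsequence of the form
$r_n=\langle x^n,a^n\rangle$, where the pairs
$(x^n,a^n)\in(0,1]^s\times A^s$ are minimal, have a fixed length
$s\le d$, and converge to some $(x,a)$. If $r=\lim r_n$ is positive, then
Proposition~\ref{key} applies, and we use its notation.

\begin{proof}[Proof of Theorem~\ref{main}.(2)]
Suppose that $r_n$ is strictly increasing, so that $0\le r_n<r$. By the
ascending chain condition for $A$, we may pass to a subsequence along
which each $a_i^n$ is non-increasing. Then for $n\gg 0$ we reach the
contradiction
\[
r_n\ge\langle z,\bar a^n\rangle\ge\langle z,\bar a\rangle=r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.(3)]
Suppose that $r_n\to r>0$ and $r_n\ne r$ for all $n$. The coordinates of
$\bar a$ are positive, so they are not accumulation points of $A$. Hence
$\bar a=\bar a^n\in A^t$ for $n\gg 0$. If $t=s$, Proposition~\ref{key}
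would give $r_n=\langle z,\bar a\rangle=r$ for $n\gg 0$. So
$1\le t\le d-1$, and Lemma~\ref{realize} yields
$$
r=\langle z,\bar a\rangle\in\Mld^{tor}_t(A')\subseteq L_d.
$$

Now let $A'\subseteq A$, so that $A'=A$ and $1/n\in A$ for all $n\ge 1$.
For $r\in L_d$, Lemma~\ref{raise} and \eqref{product} give
$r+1/n\in\Mld^{tor}_d(A)$. Thus $r$ is an accumulation point.

Since $L_2=\{0\}\cup A'$, the next lemma completes the case $d=2$.
\end{proof}

\begin{lem}\label{surface}
Suppose that $A$ accumulates at most at $0$.
\begin{itemize}
\item[(1)] Every $c\in\{0\}\cup A'$ with $c<1$ is an accumulation point of
$\Mld^{tor}_2(A)$.
\item[(2)] The number $1$ is an accumulation point of $\Mld^{tor}_2(A)$ if
and only if $A$ is infinite.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $c=\alpha/k<1$, with $\alpha\in A$ and $k\ge 1$. For $n\ge 1$ put
$$
x=\Bigl(\frac{1}{kn+1},\frac{n}{kn+1}\Bigr),\qquad a=(1,\alpha).
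$$
Both coordinates of $x$ have index $kn+1$, so (i) holds. For positive
$y\in\Z^2+\Z x$, the numbers $y_1+ky_2$ and $(kn+1)y_1$ are positive
integers, and both equal $1$ when $y=x$. Since
$$
\langle y,a\rangle=c(y_1+ky_2)+(1-c)y_1,
$$
the pair $(x,a)$ is minimal. By Lemma~\ref{realize}, $\Mld^{tor}_2(A)$
contains $c+(1-c)/(kn+1)$, which decreases strictly to $c$. In particular
$1/k$ is an accumulation point for each $k\ge 2$, and hence so is $0$.

(2) If $A$ is infinite, it accumulates at $0$, and
$1+A\subseteq\Mld^{tor}_2(A)$ by \eqref{product}. Let $A$ be finite, and
write an element of $\Mld^{tor}_2(A)$ as $\langle x,a\rangle$ according to
Theorem~\ref{main}.(1). By (i), $\ind(x_1)=\ind(x_2)$, so either
$x=(1,1)$ or $x\in(0,1)^2$. The first case gives finitely many values. In
the second, minimality applied to $(1,1)-x$ gives
$2\langle x,a\rangle\le a_1+a_2\le 2$. Thus only finitely many elements of
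$\Mld^{tor}_2(A)$ exceed $1$. Accumulation at $1$ from below is excluded
by Theorem~\ref{main}.(2).
\end{proof}

\begin{rem}\label{correction}
The points $x$ used in (1) come from \cite[Lemma 4.2]{Ambro06}, where they
are paired with $(\alpha,\alpha)$ instead of $(1,\alpha)$. For $k=1$ they
define the $A_n$ singularities, and with that choice the minimal log
discrepancy is $\alpha$ for every $n$. A constant sequence produces no
accumulation point, which explains the exception in
Theorem~\ref{main}.(3).
\end{rem}

\end{document}
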